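\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{Short proofs of eigenvalue bounds in terms of degree deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a graph $G$ has $n$ vertices, $m\geq1$ edges and spectral radius
$\mu(G)$, and let $s(G)=\sum_{u}|d(u)-2m/n|$ be its degree deviation. We give
a direct proof, a few lines long on each side, of
\[
\frac{s^{2}(G)}{2n^{2}\sqrt{m}}\leq\mu(G)-\frac{2m}{n}\leq\sqrt{s(G)/2}.
\]
This is a theorem of Nikiforov, with the optimal constants that he conjectured
and that were later obtained by Zhang and by Rautenbach and Werner.

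We also give short proofs of Nikiforov's companion inequalities for bipartite
graphs and for a graph and its complement.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a simple graph, not necessarily connected, with $n\geq2$
vertices and $m$ edges, and $\overline{G}$ is its complement. A vertex $u$ has
neighborhood $\Gamma(u)$ and degree $d(u)$, and $d=2m/n$ is the average
degree. The adjacency matrix $A$ of $G$ has eigenvalues
$\mu=\mu_{1}\geq\dots\geq\mu_{n}$. We put
\[
s(G)=\sum_{u}|d(u)-d|,\qquad\var(G)=\frac{1}{n}\sum_{u}(d(u)-d)^{2},
\]
so that $s^{2}(G)/n^{2}\leq\var(G)$ by the Cauchy--Schwarz inequality. The
unit vector $\jj=(1,\dots,1)/\sqrt{n}$ satisfies
$\langle A\jj,\jj\rangle=d$, whence the inequality $\mu\geq d$ of Collatz and
Sinogowitz \cite{CoSi57}.

The main theorem of Nikiforov \cite{Nik06} estimates the gap $\mu-d$ from both
sides: for $m\geq1$,
\begin{equation}
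\frac{s^{2}(G)}{2n^{2}\sqrt{2m}}\leq\frac{\var(G)}{2\sqrt{2m}}
\leq\mu-d\leq\sqrt{s(G)}.\label{nik}
\end{equation}
His lower bound is a short deduction from inequalities of Hofmeister and
Stanley. For the upper bound he makes $G$ almost regular by an edge-moving
algorithm, bounds the change in $\mu$, and then removes an additive error by
blowing up $G$ and passing to a limit. He conjectured that, for large graphs,
both bounds in terms of $s(G)$ can be improved by a factor of $\sqrt{2}$.

The upper bound was lowered to $\sqrt{9s(G)/10}$ by Zhang \cite{Zha21}, to
$\sqrt{2s(G)/3}$ by Rautenbach and Werner \cite{RaWe25}, and to the
conjectured $\sqrt{s(G)/2}$ by Zhang \cite{Zha24}. The last proof is the
simplest one that we know of, and the closest to ours. It estimates the row
sums of $A^{2}-(\lceil d\rceil-1)A$ in two cases and applies a lemma of
Ellingham and Zha \cite{ElZh00}, obtaining in effect
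$(\mu+1)(\mu-\lceil d\rceil)\leq s(G)/2$. The loss from rounding is then
removed by Nikiforov's blow-up argument. The conjectured lower bound was proved
by Rautenbach and Werner \cite{RaWe24}, through a long analysis of nonlinear
optimization problems that treats $d\leq n/2$ and $d>n/2$ separately.

In this note we prove directly that
\begin{equation}
\frac{\var(G)}{2\sqrt{m}}\leq\mu-d\leq\sqrt{s(G)/2}\label{main1}
\end{equation}
whenever $m\geq1$. This contains (\ref{nik}) and both halves of the
conjecture. The upper bound comes from adding up the eigenvalue equations, and
the lower bound from evaluating one quadratic form. There are no auxiliary
graphs, cases, rounding or limits. We use only the spectral theorem and the
existence of a nonnegative eigenvector for $\mu$ (see \cite{HoJo}).

The other eigenvalue bounds of \cite{Nik06} also become easy. We obtain the
bipartite version of (\ref{nik}), the inequality
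\begin{equation}
\mu_{k}(G)+\mu_{n-k+2}(\overline{G})\geq-1-2\sqrt{2s(G)}
\qquad(2\leq k\leq n),\label{main2}
\end{equation}
and, with a better constant than in \cite{Nik06},
\begin{equation}
\mu_{n}(G)+\mu_{n}(\overline{G})\leq-1-\frac{\sqrt{2}\,s^{2}(G)}{n^{3}}.
\label{main3}
\end{equation}

Theorems \ref{upper} and \ref{lower}, which open Section \ref{B1}, make up the
whole proof of (\ref{main1}). The remainder of that section deals with
tightness and with bipartite graphs. Sections \ref{B2} and \ref{B3} are
devoted to (\ref{main2}) and (\ref{main3}).

\section{\label{B1}Upper and lower bounds on $\mu(G)$}

The idea behind the upper bound is that $\mu$ is a weighted average of the
degrees in which no weight exceeds $1/(\mu+1)$.

\begin{theorem}
\label{upper}Every graph $G$ satisfies
\begin{equation}
(\mu+1)(\mu-d)\leq s(G)/2,\label{up}
\end{equation}
and hence $\mu-d\leq\sqrt{s(G)/2}$.
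\end{theorem}

\begin{proof}
Let $(x_{u})$ be a nonnegative eigenvector for $\mu$ with $\sum_{u}x_{u}=1$.
For each vertex $u$,
\[
\mu x_{u}=\sum_{v\in\Gamma(u)}x_{v}\leq1-x_{u}.
\]
The inequality gives $x_{u}\leq1/(\mu+1)$, and the equality, summed over $u$,
gives $\mu=\sum_{u}d(u)x_{u}$. The numbers $d(u)-d$ add up to zero, so the
positive ones add up to $s(G)/2$. Therefore
\[
\mu-d=\sum_{u}(d(u)-d)x_{u}\leq\sum_{u:\,d(u)>d}\frac{d(u)-d}{\mu+1}
=\frac{s(G)}{2(\mu+1)}.
\]
The second assertion follows since $0\leq\mu-d\leq\mu+1$.
\end{proof}

\begin{theorem}
\label{lower}Every graph $G$ satisfies
\begin{equation}
\var(G)\leq(\mu-d)(d-\mu_{n})\leq2\sqrt{m}\,(\mu-d).\label{low}
\end{equation}
\end{theorem}

\begin{proof}
The symmetric matrix $(\mu I-A)(A-\mu_{n}I)$ has the nonnegative eigenvalues
$(\mu-\mu_{i})(\mu_{i}-\mu_{n})$. As $\langle A\jj,\jj\rangle=d$ and
$\langle A^{2}\jj,\jj\rangle=\frac{1}{n}\sum_{u}d^{2}(u)=d^{2}+\var(G)$, we
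get
\[
0\leq\langle(\mu I-A)(A-\mu_{n}I)\jj,\jj\rangle=(\mu-d)(d-\mu_{n})-\var(G).
\]
The second inequality holds because
\begin{equation}
d-\mu_{n}\leq\mu-\mu_{n}\leq\sqrt{2(\mu^{2}+\mu_{n}^{2})}
\leq\sqrt{2\tr A^{2}}=2\sqrt{m}.\label{spread}
\end{equation}
\end{proof}

This proves (\ref{main1}), and with it (\ref{nik}).

The separate ingredients are known. The identity $\mu=\sum_{u}d(u)x_{u}$ is
folklore, and the same averaging underlies the lemma of Ellingham and Zha.
Goldberg \cite{Gol14} bounded $\mu-d$ using $\var(G)$ and the sum of the
entries of the Perron vector, and he noted that $x_{u}=1/(\mu+1)$, in our
normalization, when $u$ is a dominating vertex. The first inequality in
(\ref{low}) is the variance bound of Bhatia and Davis \cite{BhDa00}, with its
usual proof, applied to the spectrum of $A$. The estimate
$\mu-\mu_{n}\leq2\sqrt{m}$ is due to Gregory, Hershkowitz and Kirkland
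\cite{GHK01}.

\subsection{Tightness of the bounds}

If $G$ consists of a clique $K_{q}$ and isolated vertices, then $\mu=q-1$ and
$s(G)/2=q(q-1-d)$, so (\ref{up}) is an equality.

Known examples \cite{Nik06,Zha24} show that neither constant in (\ref{main1})
can be improved. The star of order $n$ has $\mu=\sqrt{n-1}$, $d<2$ and
$s(G)/2=n-1-d$, so $\mu-d\sim\sqrt{s(G)/2}$ as $n\rightarrow\infty$. The graph
$K_{a,a+1}$ has $\mu=\sqrt{m}$, $\var(G)=m-d^{2}=m/n^{2}$ and $s(G)=d$. As
$a\rightarrow\infty$ we have $d\sim\sqrt{m}$, and so
\[
\mu-d=\frac{\var(G)}{\sqrt{m}+d}\sim\frac{\var(G)}{2\sqrt{m}}
\sim\frac{s^{2}(G)}{2n^{2}\sqrt{m}}.
\]

\subsection{Bounds for bipartite graphs}

Suppose that $G$ is bipartite, with vertex classes $U$ and $W$ of sizes
$a,b\geq1$. Following \cite{Nik06}, put
\[
s_{2}(G)=\sum_{u\in U}\left|d(u)-\frac{m}{a}\right|
+\sum_{u\in W}\left|d(u)-\frac{m}{b}\right|.
\]
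To recover Nikiforov's upper bound in this setting, we add up the eigenvalue
equations over one class only. For the lower bound we keep his argument.

\begin{theorem}
With $r=m/\sqrt{ab}$, we have
\[
\frac{s_{2}^{2}(G)}{2n^{2}\sqrt{ab}}\leq\mu-r\leq\sqrt{s_{2}(G)/2}.
\]
\end{theorem}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\frac{s_{2}^{2}(G)}{n^{2}}\leq\frac{1}{n}\left(\sum_{u}d^{2}(u)
-\frac{m^{2}}{a}-\frac{m^{2}}{b}\right)=\|A\jj\|^{2}-r^{2}\leq\mu^{2}-r^{2}.
\]
In particular $r\leq\mu$. Since $G$ is bipartite, $\mu_{n}=-\mu$, and
(\ref{spread}) gives $\mu+r\leq2\mu\leq2\sqrt{m}\leq2\sqrt{ab}$. The lower
bound follows.

Let $(x_{u})$ be a nonnegative eigenvector for $\mu$, with sums $X$ over $U$
and $Y$ over $W$. By symmetry assume that $X/\sqrt{a}\leq Y/\sqrt{b}$, and
scale so that $Y=1$. Then $mX/a\leq r$, and $\mu x_{u}\leq1$ for $u\in U$. The
eigenvalue equations at the vertices of $W$ add up to
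$\mu=\sum_{u\in U}d(u)x_{u}$. As the numbers $d(u)-m/a$, $u\in U$, have sum
zero, we obtain
\[
(\mu-r)^{2}\leq\mu(\mu-r)\leq\sum_{u\in U}\left(d(u)-\frac{m}{a}\right)\mu x_{u}
\leq\frac{1}{2}\sum_{u\in U}\left|d(u)-\frac{m}{a}\right|\leq\frac{s_{2}(G)}{2}.
\]
\end{proof}

\section{\label{B2}Bounding $\mu_{k}(G)+\mu_{n-k+2}(\overline{G})$ from below}

Put $\sigma=\sqrt{\var(G)}$, and note that $s(G)$ and $\sigma$ do not change
when $G$ is replaced by $\overline{G}$. Since $0\leq d(u)/n\leq1$, we have the
known estimate (cf.\ \cite{GRMA22})
\begin{equation}
\sigma^{2}=\sum_{u}(d(u)-d)\frac{d(u)}{n}\leq s(G)/2.\label{sig}
\end{equation}
The vector $A\jj-d\jj$ is orthogonal to $\jj$ and has length $\sigma$, so
$A\jj=d\jj+\sigma\ff$ for some unit vector $\ff\perp\jj$. In an orthonormal
basis beginning with $\jj,\ff$, the adjacency matrices $A$ of $G$ and
$n\jj\jj^{T}-I-A$ of $\overline{G}$ become
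\begin{equation}
\begin{pmatrix}
d & \sigma\ee^{T}\\
\sigma\ee & B
\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}
n-1-d & -\sigma\ee^{T}\\
-\sigma\ee & -I-B
\end{pmatrix},\label{block}
\end{equation}
where $\ee=(1,0,\dots,0)^{T}$ and $B$ is symmetric of order $n-1$.

As in \cite{Nik06}, we use Weyl's inequality \cite{HoJo}: the $k$th largest
eigenvalues of two real symmetric matrices differ by at most the operator norm
of their difference. Here a block diagonal matrix takes the place of the
regular graph constructed in \cite{Nik06}.

\begin{theorem}
If $2\leq k\leq n$, then
\[
\mu_{k}(G)+\mu_{n-k+2}(\overline{G})\geq-1-2\sqrt{2s(G)}.
\]
\end{theorem}

\begin{proof}
Let $\beta_{1}\geq\dots\geq\beta_{n-1}$ be the eigenvalues of $B$. Rayleigh's
principle gives $\beta_{1}\leq\mu$, so the $k$th largest eigenvalue of
$\operatorname{diag}(\mu,B)$ is $\beta_{k-1}$. This matrix differs from the
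first matrix in (\ref{block}) by at most $(\mu-d)+\sigma$ in operator norm,
and $(\mu-d)+\sigma\leq\sqrt{2s(G)}$ by Theorem \ref{upper} and (\ref{sig}).
Thus
\[
\mu_{k}(G)\geq\beta_{k-1}-\sqrt{2s(G)}.
\]
The $(n-k+1)$th largest eigenvalue of $-I-B$ is $-1-\beta_{k-1}$, so the same
argument for $\overline{G}$ gives
\[
\mu_{n-k+2}(\overline{G})\geq-1-\beta_{k-1}-\sqrt{2s(G)}.
\]
It remains to add the two inequalities.
\end{proof}

We have used the indices of the journal version of \cite{Nik06}. The 2005
preprint states the bound for $\mu_{k}(G)+\mu_{n-k+1}(\overline{G})$ with
$1\leq k\leq n-1$; that form follows because $\mu_{k}(G)\geq\mu_{k+1}(G)$.

\section{\label{B3}Bounding $\mu_{n}(G)+\mu_{n}(\overline{G})$ from above}

Nikiforov applies interlacing to the $2\times2$ quotient matrix of a suitable
bisection of the vertices. We use instead the $2\times2$ corners of the
matrices (\ref{block}), so no bisection has to be found.

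\begin{theorem}
Every graph $G$ of order $n\geq2$ satisfies
\[
\mu_{n}(G)+\mu_{n}(\overline{G})\leq-1-\frac{\sqrt{2}\var(G)}{n}
\leq-1-\frac{\sqrt{2}\,s^{2}(G)}{n^{3}}.
\]
\end{theorem}

\begin{proof}
Let $\theta=\langle A\ff,\ff\rangle$ be the first diagonal entry of $B$. The
matrix $A-\mu_{n}I$ is positive semidefinite. Hence $\theta\geq\mu_{n}$, and
its leading $2\times2$ minor in the basis of (\ref{block}) is nonnegative.
Together with (\ref{spread}) and $2m\leq n^{2}$, this gives
\[
\sigma^{2}\leq(d-\mu_{n})(\theta-\mu_{n})\leq\sqrt{2}\,n\,(\theta-\mu_{n}(G)).
\]
In the same way,
$\sigma^{2}\leq\sqrt{2}\,n\,(-1-\theta-\mu_{n}(\overline{G}))$. When the two
inequalities are added, $\theta$ cancels and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BhDa00} R. Bhatia and C. Davis, A better bound on the variance,
\emph{Amer. Math. Monthly} \textbf{107} (2000), 353--357.

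\bibitem{CoSi57} L. Collatz and U. Sinogowitz, Spektren endlicher Grafen,
\emph{Abh. Math. Sem. Univ. Hamburg} \textbf{21} (1957), 63--77.

\bibitem{ElZh00} M. N. Ellingham and X. Zha, The spectral radius of graphs on
surfaces, \emph{J. Combin. Theory Ser. B} \textbf{78} (2000), 45--56.

\bibitem{GRMA22} A. Ghalavand, T. R\'{e}ti, I. Z. Milovanovi\'{c} and A. R.
Ashrafi, Graph irregularity characterization with particular regard to
bidegreed graphs, arXiv:2211.06744.

\bibitem{Gol14} F. Goldberg, New results on eigenvalues and degree deviation,
arXiv:1403.2629.

\bibitem{GHK01} D. A. Gregory, D. Hershkowitz and S. J. Kirkland, The spread
of the spectrum of a graph, \emph{Linear Algebra Appl.} \textbf{332--334}
(2001), 23--35.

\bibitem{HoJo} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, Cambridge
University Press, 1985.

\bibitem{Nik06} V. Nikiforov, Eigenvalues and degree deviation in graphs,
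\emph{Linear Algebra Appl.} \textbf{414} (2006), 347--360; preprint
arXiv:math/0506257.

\bibitem{RaWe25} D. Rautenbach and F. Werner, Degree deviation and spectral
radius, \emph{Electron. J. Combin.} \textbf{32}(2) (2025), P2.40.

\bibitem{RaWe24} D. Rautenbach and F. Werner, An optimization approach to
degree deviation and spectral radius, arXiv:2412.14936.

\bibitem{Zha21} W. Zhang, A note on spectral radius and degree deviation in
graphs, \emph{Discrete Math.} \textbf{344} (2021).

\bibitem{Zha24} W. Zhang, A tight upper bound of spectral radius in terms of
degree deviation, arXiv:2411.01207.

\end{thebibliography}

\end{document}
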